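# A short proof that the switch chain mixes rapidly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Greenhill proved that the switch chain mixes in polynomial time for 8-stable degree sequences, and a recent preprint of OpenAI removed the stability hypothesis. We give a short, self-contained proof for all degree sequences. It follows the spectral outline of that preprint, but replaces its two main local arguments by a two-swap coupling and a single identity. It also gives the optimal constant: the switch graph of every degree sequence has Laplacian spectral gap at least 2.

## 1. Introduction

Let $\mathbf d=(d_1,\dots,d_n)$ be a graphical degree sequence with sum $M$ and maximum $\Delta$. Let $\Omega=\Omega(\mathbf d)$ be the set of simple graphs on $[n]$ with these degrees. We assume $|\Omega|\ge2$, since otherwise there is nothing to mix. In particular $M\ge4$.

A *switch* replaces two disjoint edges by another perfect matching on the same four vertices, provided both new edges were absent. The *switch graph* has vertex set $\Omega$, and two graphs are adjacent in it if they differ by a switch. Let $L$ be its Laplacian.

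The *switch chain* of [8] picks uniformly one of the $N=\binom{M/2}{2}-\sum_i\binom{d_i}{2}$ pairs of disjoint edges, and one of the three perfect matchings on their ends. It makes the replacement if the result is simple. Its transition matrix is therefore
$$P=I-\frac{L}{3N}.$$
For $0<\varepsilon<1$, let $\tau(\varepsilon)$ be its total variation mixing time from the worst initial state.

Call $\mathbf d$ *$(8,\alpha)$-stable*, where $\alpha\ge0$, if $|\Omega(\mathbf d')|\le M^\alpha|\Omega(\mathbf d)|$ whenever $\|\mathbf d'-\mathbf d\|_1\le8$. The main theorem of Gao and Greenhill [8, Theorem 2.1] states that every such sequence satisfies
$$\tau(\varepsilon)\le12\,\Delta^{14}n^6M^{3+\alpha}\Big(\tfrac12M\log M+\log\varepsilon^{-1}\Big).\tag{1}$$
We prove the following stronger statement.

**Theorem.** *For every graphical degree sequence with $|\Omega|\ge2$, the second smallest eigenvalue of $L$ satisfies $\lambda_2(L)\ge2$, and*
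$$\tau(\varepsilon)\le\tfrac{3}{16}\,M^2\Big(\tfrac14M\log M+\log\varepsilon^{-1}\Big).$$

The constant 2 is attained by $\mathbf d=(2,2,1,1)$, whose switch graph is a single edge. The theorem implies (1), and it gives the undirected mixing applications of [8] without any stability criterion. We do not treat directed graphs.

### Previous work

The proof of (1) rests on the multicommodity flow of Cooper, Dyer and Greenhill [5] and its analysis by Greenhill and Sfragara [9]. Flow arguments also give rapid mixing for strongly stable families (Amanatidis and Kleer [1]) and for P-stable families (Erdős et al. [6]). Robertson [13] obtains mixing time $O(\Delta^2M\log M)$ when $M\ge C\Delta^8$, which is better than our bound in that range.

Fu, Qin and Wang [7] proved the bipartite case of the Kannan–Tetali–Vempala conjecture [11], with the optimal gap. They used Caputo's method of squaring the generator [3] to reduce it to an inequality for matrices with three rows. OpenAI [12] extended this approach to all simple graphs. In our normalisation, its stated bound is $\lambda_2(L)\ge1/(2n^2)$. That is the simplest earlier proof I know of rapid mixing for all 8-stable sequences.

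### What is borrowed and what is new

The outline is that of [12]. One squares the generator $H$ of pair resamplings and treats overlapping pairs by the three-row inequality of [7]. The errors caused by disjoint pairs are then paid for by switch energy. The encodings in Corollary 2 and Lemma 3 also come from [12], and Lemma 4 is a variant of its slice comparison. The following parts are new.

1. **A proof of the three-row inequality without counting (Lemma 1).** Both earlier proofs compute the law of certain column counts, use its log-concavity to build a quantile coupling, and handle the remaining functions separately. For that last step, [7] uses Johnson harmonics, and [12] uses a spectral decomposition and conditional variances. Here one maximum principle, applied twice, replaces all of this. The coupling consists of at most two explicit swaps.

2. **An identity for disjoint pairs (Lemma 3).** The argument in [12] separates degenerate cases, computes conditional laws and a correlation coefficient, and works in a five-term orthogonal decomposition. We use only independence on three rectangles, which gives identity (4).

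3. **The optimal constant.** The error term in (4) is smaller than the one in [12]. This improves $H^2\succeq H$ to $H^2\succeq2H$. The rest of the gain over the bound in [12] comes simply from comparing $H$ with $L$ through the exact gap of the Johnson graph.

No result from these papers is used below.

## 2. Preliminaries

We need two classical facts, and include their proofs.

**Fact A** (Havel, Hakimi [10]). *The switch graph is connected.*

*Proof.* List the vertices other than 1 by nonincreasing degree. Suppose 1 is adjacent to $v$ but not to an earlier vertex $u$. Since $d_u\ge d_v$, the vertex $u$ has a neighbour $w\ne v$ that is not adjacent to $v$. Switch $1v,uw$ to $1u,vw$. Repeating this makes the neighbourhood of 1 an initial segment of the list. Now delete vertex 1 and use induction. ∎

The *Johnson graph* $J(m,r)$ has as vertices the $r$-subsets of an $m$-set. Two subsets are adjacent if they differ by exchanging one element. This graph is connected.

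**Fact B.** *On vectors of sum zero, every eigenvalue of the Laplacian $\Lambda_r$ of $J(m,r)$ equals $j(m+1-j)$ for some $1\le j\le r$. In particular it is at least $m$.*

*Proof.* Let $R$ be the inclusion matrix of $(r-1)$-sets against $r$-sets. Then
$$\Lambda_r=r(m+1-r)I-R^{\mathsf T}R,\qquad \Lambda_{r-1}=r(m+1-r)I-RR^{\mathsf T}.$$
The matrices $R^{\mathsf T}R$ and $RR^{\mathsf T}$ have the same nonzero eigenvalues. So every eigenvalue of $\Lambda_r$ is either $r(m+1-r)$ or an eigenvalue of $\Lambda_{r-1}$. Induct from $\Lambda_0=0$. Connectivity excludes the eigenvalue 0 on vectors of sum zero. ∎

**Fibres.** For real functions on $\Omega$, put $\langle f,g\rangle=\sum_Gf(G)g(G)$. Write $\operatorname{avg}_Sf$ for the average of $f$ over $S$, taken to be 0 if $S$ is empty. The letters $a,b$ always denote 2-element subsets of $[n]$.

An *$a$-fibre* is a class of all graphs $G\in\Omega$ with the same induced subgraph $G-a$. Let $a=\{i,j\}$. The graph $G-a$ determines how many neighbours each other vertex has in $a$, and hence also whether $ij$ is an edge. Let $U$ be the set of vertices outside $a$ with exactly one neighbour in $a$. The only remaining freedom is which vertices of $U$ are joined to $i$, and their number $r$ is fixed by $d_i$. We thus identify the fibre with the set of all $r$-subsets of $U$.

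Let $E_a$ be the operator that averages over $a$-fibres. This is the undirected Curveball move of [4]. Put
$$h_a=I-E_a,\qquad H=\sum_ah_a.$$
Both $E_a$ and $h_a$ are orthogonal projections.

**Switches.** For disjoint $a,b$, let $D_{ab}\subseteq\Omega$ consist of the graphs whose edges between $a$ and $b$ form a perfect matching. Let $\sigma_{ab}$ replace this matching by the other perfect matching between $a$ and $b$, and let it fix all graphs outside $D_{ab}$. This involution preserves every $a$-fibre and every $b$-fibre. The operator
$$s_{ab}f=\tfrac12(f-f\circ\sigma_{ab})$$
is an orthogonal projection. Each switch comes from exactly one unordered pair $\{a,b\}$, namely the two diagonals of the 4-cycle that it changes. Therefore
$$\langle f,Lf\rangle=\sum_a\ \sum_{b:\,b\cap a=\emptyset}\|s_{ab}f\|^2.\tag{2}$$

## 3. Overlapping pairs

Consider the 0/1 matrices with three rows and prescribed row and column sums. An *$i$-class* consists of all such matrices with a given $i$th row. Let $K_i$ average over $i$-classes. The next lemma is the three-row inequality [7, Theorem 5.1].

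**Lemma 1.** *If $\lambda>2$ is an eigenvalue of $K_1+K_2+K_3$, then $\lambda=3$.*

*Proof.* Let $f$ be an eigenfunction. A *swap* replaces a submatrix $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, or conversely. Each of the two columns involved has total sum 1 or 2. Call the swap *pure* if these sums are equal, and *mixed* otherwise.

Suppose $X$ and $X'$ differ by a swap in columns $u,v$ and, say, rows 1 and 2. They lie in the same 3-class, so
$$\lambda\,|f(X)-f(X')|\le\sum_{i=1}^2|K_if(X)-K_if(X')|.\tag{3}$$

*Step 1: pure swaps do not change $f$.* Let $\delta$ be the largest absolute change in $f$ under a pure swap, and let $X,X'$ attain it. Interchanging columns $u$ and $v$ maps $X$ to $X'$, and maps the $i$-class of $X$ bijectively onto that of $X'$. On any matrix, this interchange is either the identity or a pure swap, because two 0/1 columns of length three with equal sums differ in zero or two places. So (3) gives $\lambda\delta\le2\delta$, and hence $\delta=0$.

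*Step 2: mixed swaps do not change $f$.* Now let $\delta$ be the largest absolute change under a mixed swap, and let $X,X'$ attain it. Say column $u$ has sum 1 and column $v$ has sum 2. Fix $i\in\{1,2\}$, and let $j,k$ be the other two rows. In columns $(u,v)$, row $i$ reads $(1,0)$ in one of $X,X'$ and $(0,1)$ in the other. Call the corresponding $i$-classes $F_{10}$ and $F_{01}$.

Say that a row *holds* a column if it has a 1 there. Let $W$ be the set of columns other than $u,v$ that are held by exactly one of the rows $j,k$. This set is the same throughout both classes, and the columns outside $W\cup\{u,v\}$ do not vary. For some fixed $r$ with $0\le r\le|W|$, the classes are as follows.

- In $F_{10}$, rows $j$ and $k$ both hold $v$, and neither holds $u$. Row $j$ holds an arbitrary $r$-subset of $W$, and row $k$ holds the rest of $W$.
- In $F_{01}$, row $j$ holds an arbitrary $(r+1)$-subset of $W\cup\{u,v\}$, and row $k$ holds the rest. Both parts are nonempty.

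Choose $Y$ uniformly from $F_{01}$, and transform it in two moves.

1. If one of the rows $j,k$ holds both $u$ and $v$, choose uniformly a column $w\in W$ held by the other. This column has sum 1 or 2, the same as one of $u,v$. In rows $j,k$, make the pure swap between $w$ and that column.
2. Now one of the rows $j,k$ holds $u$ and the other holds $v$. In columns $u,v$, make the swap between row $i$ and the row holding $u$.

The result $Z$ lies in $F_{10}$. By Step 1 the first move does not change $f$, so $|f(Y)-f(Z)|\le\delta$.

Consider the subset of $W$ held by row $j$. In $Y$ it has size $r-1$, $r$ or $r+1$. In these three cases respectively, the transformation adds a uniformly random new element, does nothing, or deletes a uniformly random element. The law of the resulting $r$-subset is invariant under all permutations of $W$, so $Z$ is uniform on $F_{10}$.

Taking expectations gives $|K_if(X)-K_if(X')|\le\delta$. Again (3) gives $\lambda\delta\le2\delta$, so $\delta=0$.

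Thus no swap changes $f$. Under swaps each $i$-class is a Johnson graph, hence connected. So $K_if=f$ for each $i$, and $\lambda=3$. ∎

**Corollary 2.** *For every $f:\Omega\to\mathbb R$,*
$$\sum_{(a,b):\,|a\cap b|=1}\langle h_af,h_bf\rangle\ge0.$$

*Proof.* Fix a set $T$ of three vertices, and partition $\Omega$ according to $G-T$. Within one part, each vertex outside $T$ has a fixed number of neighbours in $T$. Hence the number $e$ of edges inside $T$ is also fixed.

Encode $G$ by its adjacency matrix between $T$ and $[n]\setminus T$, with one extra column. The extra entry in row $i$ is 1 exactly when $T\setminus\{i\}$ is not an edge. The extra column has sum $3-e$, and row $i$ has sum $d_i-e+1$. Conversely, every 0/1 matrix with the same row and column sums encodes exactly one graph in the part.

Fixing row $i$ is equivalent to fixing the neighbours of $i$ outside $T$, since the row sum then determines the extra entry. So the $i$-classes are exactly the $(T\setminus\{i\})$-fibres.

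By Lemma 1, every eigenvalue of $H_T=\sum_{a\subset T}h_a$ is therefore either 0 or at least 1. Hence
$$\|H_Tf\|^2\ge\langle f,H_Tf\rangle=\sum_{a\subset T}\|h_af\|^2.$$
In other words, the terms $\langle h_af,h_bf\rangle$ with distinct $a,b\subset T$ have a nonnegative sum. Now sum over $T$, noting that two overlapping pairs lie in exactly one triple. ∎

## 4. Disjoint pairs

Fix $f:\Omega\to\mathbb R$. For disjoint $a,b$, define the error term
$$q_{ab}=\sum_{a\text{-fibres }F}|F\cap D_{ab}|\,\big(\operatorname{avg}_{F\cap D_{ab}}h_af\big)^2\ \ge0.$$

**Lemma 3.** *For disjoint $a,b$,*
$$\langle h_af,h_bf\rangle\ge\|s_{ab}f\|^2-\tfrac12(q_{ab}+q_{ba}).$$

*Proof.* Let $O=[n]\setminus(a\cup b)$. Partition $\Omega$ into *cells* by recording the edges inside each of $a$, $b$ and $O$, and the number of neighbours that each vertex of $O$ has in $a$ and in $b$. These data are determined by $G-a$, and also by $G-b$. So every cell is a union of $a$-fibres and a union of $b$-fibres. It suffices to prove the inequality with all sums restricted to one cell. Let $D$ be the part of $D_{ab}$ in that cell.

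A graph in the cell is described by three things: its set $x$ of edges between $a$ and $O$, its set $y$ of edges between $b$ and $O$, and its $2\times2$ adjacency matrix $B$ between $a$ and $b$. The $a$-fibres are the level sets of $y$, and the $b$-fibres are the level sets of $x$.

The number $e$ of ones in $B$ is constant on the cell. Through the degrees, $x$ prescribes the row sums of $B$ and $y$ prescribes its column sums. There is no other constraint linking $x$, $B$ and $y$. Given any value of $x$ and any value of $y$ occurring in the cell, we count the choices of $B$, and divide the cell into *pieces* accordingly.

- If $e\ne2$, there is exactly one choice. (For $e=1$ or $3$, the sums specify the row and the column of the exceptional entry.) The whole cell is one piece, and $D$ is empty.
- If $e=2$, call $x$ or $y$ *balanced* if it prescribes the sums $(1,1)$. There are two choices if both are balanced, one if exactly one is, and none otherwise. The pieces are $D$ (where both are balanced), $\{x\text{ unbalanced}\}$ and $\{y\text{ unbalanced}\}$. Empty pieces are ignored.

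These counts show the following, for uniformly random graphs.

(i) On each piece, $x$ and $y$ are independent.

(ii) The conditional law in the cell of $x$ given $y$ is the same for all values of $y$ occurring in one piece. The same holds with $x$ and $y$ interchanged.

(iii) Every piece other than $D$ is a union of $a$-fibres or a union of $b$-fibres.

By orthogonal projection, write $f=\varphi(x)+\psi(y)+z$, where $z$ is orthogonal to all functions of $x$ and all functions of $y$. Then $E_az=E_bz=0$, so
$$h_af=z+h_a\varphi,\qquad h_bf=z+h_b\psi.$$
Each of $h_a\varphi$ and $h_b\psi$ is a function of $x$ plus a function of $y$, and so is orthogonal to $z$.

By (ii), on each piece $h_a\varphi$ depends only on $x$, and $h_b\psi$ depends only on $y$. By (i), the average of their product over the piece is the product of their averages. By (iii), one of these two averages is zero unless the piece is $D$.

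Finally, $z$ sums to zero on the cell, and by (iii) on every piece other than $D$. So it sums to zero on $D$ as well. We obtain the identity
$$\langle h_af,h_bf\rangle=\|z\|^2+|D|\,(\operatorname{avg}_Dh_af)\,(\operatorname{avg}_Dh_bf).\tag{4}$$

The map $\sigma_{ab}$ preserves $x$ and $y$, so $\|s_{ab}f\|=\|s_{ab}z\|\le\|z\|$. By convexity, $|D|(\operatorname{avg}_Dh_af)^2\le q_{ab}$ and $|D|(\operatorname{avg}_Dh_bf)^2\le q_{ba}$. So the last term in (4) is at least $-\frac12(q_{ab}+q_{ba})$. ∎

**Lemma 4.** *For every $a$,*
$$\sum_{b:\,b\cap a=\emptyset}\big(\|s_{ab}f\|^2-q_{ab}\big)\ge\|h_af\|^2.$$

*Proof.* Restrict all sums to one $a$-fibre, identified with the $r$-subsets $S$ of an $m$-set $U$. We may assume $0<r<m$, since otherwise all terms vanish. Put $g=h_af$, which has sum zero.

Only pairs $b\subseteq U$ contribute. For these, $D_{ab}$ becomes $D_b=\{S:|S\cap b|=1\}$, on which $\sigma_{ab}$ acts by $S\mapsto S\triangle b$. Thus $2\sum_bs_{ab}$ is the Laplacian of $J(m,r)$, and Fact B gives
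$$\sum_b\|s_{ab}f\|^2\ge\frac m2\,\|g\|^2.$$
It remains to show that $q:=\sum_bq_{ab}$ is at most $(\frac m2-1)\|g\|^2$.

All the sets $D_b$ have the same size $p>0$. If $|b\cap b'|=1$, then $|D_b\cap D_{b'}|=p/2$, because the involution $S\mapsto S\triangle b$ of $D_b$ toggles membership in $D_{b'}$. If $b\cap b'=\emptyset$, then by symmetry $|D_b\cap D_{b'}|=\theta p$ for a constant $\theta\in[0,1]$. For $m\le3$ there are no such pairs, and we set $\theta=0$.

Put $c_b=\operatorname{avg}_{D_b}g$ and $\Phi=\sum_bc_b\mathbf 1_{D_b}$, so that
$$q=p\|c\|^2=\langle g,\Phi\rangle.$$
Every $S$ lies in exactly $r(m-r)$ of the sets $D_b$, so $\sum_bc_b=0$. If $A$ denotes the adjacency matrix of $J(m,2)$, it follows that
$$\|\Phi\|^2=p\;c^{\mathsf T}\big[(1-\theta)I+(\tfrac12-\theta)A\big]c.$$

The graph $J(m,2)$ is $2(m-2)$-regular. By Fact B, the eigenvalues of $A$ on vectors of sum zero lie in $\{m-4,\,-2\}$. The corresponding eigenvalues of the bracketed matrix are $\frac m2-1-\theta(m-3)$ and $\theta$, and both are at most $\frac m2-1$. Hence
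$$q^2\le\|g\|^2\|\Phi\|^2\le\Big(\frac m2-1\Big)\,q\,\|g\|^2,$$
as required. ∎

## 5. Proof of the theorem

Expand $\|Hf\|^2=\sum_{a,b}\langle h_af,h_bf\rangle$ into equal, overlapping and disjoint ordered pairs. Corollary 2 and Lemmas 3 and 4 give
$$\|Hf\|^2\ \ge\ \sum_a\|h_af\|^2+\sum_a\ \sum_{b:\,b\cap a=\emptyset}\big(\|s_{ab}f\|^2-q_{ab}\big)\ \ge\ 2\sum_a\|h_af\|^2=2\langle f,Hf\rangle.$$
Since $H$ is positive semidefinite, all its nonzero eigenvalues are therefore at least 2.

If $Hf=0$, then $f$ is constant on every fibre. It is then unchanged by switches, and so is constant by Fact A. Hence, for every $f$ of sum zero, (2) and Lemma 4 give
$$\langle f,Lf\rangle\ge\langle f,Hf\rangle\ge2\|f\|^2.$$
This proves $\lambda_2(L)\ge2$.

On functions of sum zero, the eigenvalues of the symmetric matrix $P$ are thus at most $1-\frac2{3N}$. They are at least $-\frac13$, because $P(G,G)\ge\frac13$ for all $G$. Since $1\le N\le M^2/8$, their absolute values are at most
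$$1-\frac2{3N}\le\exp\Big(-\frac{16}{3M^2}\Big).$$
Also $|\Omega|\le M^{M/2}$, since every graph in $\Omega$ arises from a pairing of $M$ half-edges. Let $\pi$ be the uniform distribution on $\Omega$. By Cauchy–Schwarz, for every initial graph $G$,
$$d_{\mathrm{TV}}\big(P^t(G,\cdot),\pi\big)\le\tfrac12|\Omega|^{1/2}\,\big\|P^t(\mathbf 1_G-\pi)\big\|\le\tfrac12M^{M/4}\exp\Big(-\frac{16\,t}{3M^2}\Big).$$

Put $t_0=\frac3{16}M^2\big(\frac14M\log M+\log\varepsilon^{-1}\big)$. Since $M\ge4$, for every $t\ge\lfloor t_0\rfloor$ the right side is at most $\frac12\exp(1/3)\,\varepsilon<\varepsilon$. So $\tau(\varepsilon)\le t_0$. This proves the theorem, and with it (1). ∎

## References

1. G. Amanatidis and P. Kleer, Rapid mixing of the switch Markov chain for strongly stable degree sequences, *Random Structures Algorithms* 57 (2020), 637–657.
2. R. Bubley and M. Dyer, Path coupling: a technique for proving rapid mixing in Markov chains, *Proc. 38th FOCS* (1997), 223–231. The maximum principle in Lemma 1 is the eigenfunction form of this method, which [7] and [12] apply to column counts.
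3. P. Caputo, On the spectral gap of the Kac walk and other binary collision processes, arXiv:0807.3415 (2008).
4. C. J. Carstens, A. Berger and G. Strona, A unifying framework for fast randomization of ecological networks with fixed (node) degrees, *MethodsX* 5 (2018).
5. C. Cooper, M. Dyer and C. Greenhill, Sampling regular graphs and a peer-to-peer network, *Combin. Probab. Comput.* 16 (2007), 557–593. Corrigendum: arXiv:1203.6111.
6. P. L. Erdős, C. Greenhill, T. R. Mezei, I. Miklós, D. Soltész and L. Soukup, The mixing time of switch Markov chains: a unified approach, *European J. Combin.* 99 (2022); arXiv:1903.06600.
7. W. Fu, Q. Qin and G. Wang, Spectral gap for the binary fixed-margin swap chain, arXiv:2606.22636 (2026).
8. P. Gao and C. Greenhill, Mixing time of the switch Markov chain and stable degree sequences, *Discrete Appl. Math.* 291 (2021); arXiv:2003.08497.
9. C. Greenhill and M. Sfragara, The switch Markov chain for sampling irregular graphs and digraphs, *Theoret. Comput. Sci.* 719 (2018), 1–20.
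10. V. Havel, A remark on the existence of finite graphs (in Czech), *Časopis Pěst. Mat.* 80 (1955), 477–480; S. L. Hakimi, On realizability of a set of integers as degrees of the vertices of a linear graph I, *J. SIAM* 10 (1962), 496–506.
11. R. Kannan, P. Tetali and S. Vempala, Simple Markov-chain algorithms for generating bipartite graphs and tournaments, *Random Structures Algorithms* 14 (1999), 293–308.
12. OpenAI, Polynomial mixing of the switch chain for every graphical degree sequence, preprint, 25 September 2026, github.com/openai/math.
13. S. J. Robertson, Mixing times of switch chains via high-dimensional expansion, arXiv:2610.09506 (2026).
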